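\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}{Question}
\newtheorem{thmintro}{Result}

\newcommand{\M}{\mathcal{M}}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1.} \emph{#2}\ }
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\side}{side}

\title{The sharp $\Theta$-Las Vergnas property of Mandel oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knauer and Marc proved that every element of a Mandel oriented matroid is incident with a simplicial tope. We determine the optimal form of this theorem in every rank.

Our first result is that in rank at least two every element is incident with at least two antipodal pairs of simplicial topes.

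Our second and main result is that this cannot be improved in any rank $r\geq 4$. For every $n\geq 3r+13$ we construct a uniform Mandel oriented matroid of rank $r$ on $n$ elements in which some element is incident with exactly two such pairs. In contrast, the minimum is three in rank three, and it is $r$ for hyperplane arrangements. The examples are explicit and are verified by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\M$ be a simple Oriented Matroid (OM) of rank $r$ on the ground set $E$. The \emph{tope graph} of $\M$ is the subgraph of the hypercube $\{+,-\}^E$ induced by the topes. A tope is \emph{incident} with $e\in E$ if reversing its coordinate $e$ gives another tope, i.e., if it meets the $\Theta$-class of $e$. Every tope has degree at least $r$, and those of degree $r$ are \emph{simplicial}. We call an antipodal pair of simplicial topes a \emph{mutation}, and write $\mu(\M,e)$ for the number of mutations incident with $e$.

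For $r\geq2$, Shannon~\cite{Sha} proved that $\mu(\M,e)\geq r$ if $\M$ is realizable. In rank $3$ the same bound holds for all OMs by a theorem of Levi~\cite{Lev}. Cyclic arrangements attain it. Las Vergnas~\cite{LV} conjectured that every OM has a simplicial tope, which was recently disproved by Gu and Knauer~\cite{GK}. Mandel~\cite{Man} proved the conjecture for those OMs that become a Euclidean affine OM after adding a hyperplane at infinity in general position. They are now called \emph{Mandel}, see Section~\ref{sec:prel}, and they include all Euclidean OMs.

The main theorem of Knauer and Marc~\cite[Theorem 4.5]{KM} states that Mandel OMs are \emph{$\Theta$-Las Vergnas}, that is, $\mu(\M,e)\geq 1$ for all $e$. Since there are OMs without this property~\cite{RG}, it refutes Mandel's conjecture that every OM is Mandel. It also raises the following quantitative problem, which was taken up by Wilhelmi~\cite{Wil}.

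\begin{quest}\label{q:main}
What is the minimum $\mu(r)$ of $\mu(\M,e)$ over all Mandel OMs $\M$ of rank $r$ and all their elements $e$?
\end{quest}

The results above give $\mu(2)=2$, $\mu(3)=3$, and $1\leq\mu(r)\leq r$. Wilhelmi showed that $\mu(\M,e)\geq3$ for connected Euclidean OMs of rank at least $3$. He also showed that the example $RS(8)$ of Roudneff and Sturmfels~\cite{RS} is Mandel, which gives $\mu(4)\leq 3$. To our knowledge $\mu(r)$ was not known for any $r\geq4$. We answer Question~\ref{q:main} completely. The lower bound is Theorem~\ref{thm:lower}.

\begin{thmintro}
Every element of a Mandel OM of rank at least $2$ is incident with at least two mutations.
\end{thmintro}

Most of the paper is devoted to the matching construction, Theorem~\ref{thm:upper}.

\begin{thmintro}
For all $r\geq4$ and $n\geq 3r+13$ there is a uniform Mandel OM of rank $r$ on $n$ elements with an element that is incident with exactly two mutations. Hence $\mu(r)=2$ for all $r\geq 4$.
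\end{thmintro}

Thus nothing of the growth with $r$ in Shannon's bound survives for Mandel OMs, and even the bound three of Levi and Wilhelmi is lost. In the language of~\cite[Section 5]{KM}, every halfspace of a uniform Mandel OM of rank at least $2$ has two corners, and in every rank $r\geq4$ some halfspace has no third one.

Simplicial topes at an element $f$ can be destroyed by directed cycles in the cocircuit graph, like the hexagon in the non-Euclidean examples of Edmonds, Fukuda and Mandel~\cite[Chapter 10]{OM}. Richter-Gebert~\cite{RG} obtained OMs with few mutations by connected sums, and our way of combining small examples is inspired by his. There are two further difficulties here. All programs that involve the hyperplane at infinity have to remain free of cycles, and the number of simplices to be destroyed grows with $r$. We deal with the first by starting from signotopes. For the second we introduce a sign twist, which preserves the Mandel property (Section~\ref{sec:twist}) and allows a single configuration of twelve elements to destroy all unwanted simplices but one (Section~\ref{sec:example}).

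\section{Preliminaries}\label{sec:prel}

We follow the terminology of~\cite{OM} and assume all OMs to be simple. The zero set of a sign vector $X$ is $X^0$. Two sign vectors are \emph{conformal} if they have opposite nonzero signs in no coordinate. The \emph{fundamental cocircuits} of a basis $B$ are the cocircuits that vanish on $B-b$ for some $b\in B$.

\begin{lem}[{\cite{LV}, see also \cite[Lemma 4.3]{KM}}]\label{lem:simplex}
A tope $T$ is simplicial if and only if it is the composition of $r$ pairwise conformal fundamental cocircuits of a basis $B$, one for each $b\in B$. In this case $T$ is incident exactly with the elements of $B$, and there are no other cocircuits below $T$.
\end{lem}

Let $g$ be an extension of $\M$ \emph{in general position}, i.e., the rank does not increase and every cocircuit $X$ of $\M$ receives a sign $X_g\neq0$. The cocircuits with $X_g=+$ are called \emph{points}. A tope is \emph{bounded} if all cocircuits below it are points.

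The cocircuits vanishing on a flat of rank $r-2$ form a cycle of the cocircuit graph, and consecutive ones are conformal. The points on this cycle form a path, called a \emph{line}. If $e$ is not in the flat, then exactly one point of the line vanishes on $e$, and we orient the line from the negative to the positive side of $e$. Lines contained in $e$ stay undirected. The OM $\M$ is \emph{Mandel} if $g$ can be chosen such that for no $e\in E$ this orientation has a directed cycle containing a directed edge~\cite[Section 4]{KM}. We then call $g$ a \emph{witness}.

The sign of $e$ is constant along such a cycle, and it cannot be zero. So the definition can be restated as follows. For distinct points $X,Y$ of a line with $X_e=Y_e\neq0$, write $X\to_eY$ if $Y$ lies between $X$ and the point of the line that vanishes on $e$. Then $g$ is a witness if and only if all relations $\to_e$ are acyclic.

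\subsubsection*{Uniform OMs}

Let $E$ be linearly ordered. We write $Ixy$ for $I\cup\{x,y\}$, $I_{<e}$ for the set of elements of $I$ smaller than $e$, and $\sgn(y-x)$ for the sign that is $+$ if $x<y$ and $-$ if $x>y$. A sequence of signs is \emph{monotone} if it has at most one sign change. We record a chirotope by its values on increasing $r$-tuples. A map $\chi\colon\binom Er\to\{+,-\}$ is then a chirotope if and only if for all $(r-2)$-sets $I$ and all $w<x<y<z$ outside $I$ the sequence
\begin{equation}\label{eq:GP}
P_1=\chi(Iwx)\chi(Iyz),\qquad P_2=\chi(Iwy)\chi(Ixz),\qquad P_3=\chi(Iwz)\chi(Ixy)
\end{equation}
is monotone~\cite[Theorem 3.6.2]{OM}. For an $r$-set $B$ consider the matrix
\[
m_B(x,y)=\sgn(y-x)\,\chi(B-x+y)\qquad(x\in B,\ y\in E\setminus B).
\]
The fundamental cocircuit that is positive at $x$ has the sign $-\chi(B)(-1)^{|B_{<x}|+|B_{<y}|}m_B(x,y)$ at $y$. Hence Lemma~\ref{lem:simplex} gives:

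\begin{obs}\label{obs:test}
Let $|E|>r$. At most one mutation is incident with all elements of $B$. If there is one, then any two rows of $m_B$ are equal or opposite. Equivalently, the four entries of every $2\times2$ submatrix have product $+$.
\end{obs}

Now let $\chi$ be a uniform chirotope on $E+g$, with $g$ as the smallest element, and let $e\in E$. We identify a point that does not vanish on $e$ with its zero set $v\in\binom{E-e}{r-1}$. Its sign at $e$ is
\begin{equation}\label{eq:side}
\side(v)=(-1)^{|v_{<e}|}\chi(ve)\chi(vg).
\end{equation}
For $x<x'$, the line through $Ix$ and $Ix'$ is oriented from $Ix$ to $Ix'$ if and only if the sign
\begin{equation}\label{eq:delta}
\delta(I;x,x')=(-1)^{|I_{<e}|}\chi(Ixx')\chi(Ixg)\chi(Ix'g)\chi(Ieg)
\end{equation}
is $+$. Indeed, realize the rank $2$ contraction by $I$ and denote its determinants by brackets. The line is oriented by increasing values of $[x,e]/[x,g]$, and
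\[
\frac{[x',e]}{[x',g]}-\frac{[x,e]}{[x,g]}=\frac{[x,x'][g,e]}{[x,g][x',g]}.
\]
Sorting the arguments gives~\eqref{eq:delta}. Let $D_e(\chi)$ be the digraph on $\binom{E-e}{r-1}$ that has the arc $Ix\to Ix'$ if $\delta(I;x,x')=+$, and the reverse arc otherwise.

\begin{obs}\label{obs:euclid}
The element $g$ is a witness if no $D_e(\chi)$ has a directed cycle on which $\side$ is constant.
\end{obs}

\subsubsection*{Signotopes}

A \emph{$k$-signotope} on an ordered set $V$ is a map $\sigma\colon\binom Vk\to\{+,-\}$ such that for every $Z=\{z_1<\dots<z_{k+1}\}$ the sequence $\sigma(Z-z_1),\dots,\sigma(Z-z_{k+1})$ is monotone. Every signotope is a chirotope, see~\cite{Zie,FW}.

For $k\geq2$ and $J\subseteq V$, let $D(\sigma,J)$ be the following digraph on $\binom V{k-1}$. For $x<x'$ it has the arc $Ix\to Ix'$ if $(-1)^{|I\cap J|}\sigma(Ixx')=+$, and the reverse arc otherwise.

\begin{lem}\label{lem:FW}
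If $J$ is an initial or a final segment of $V$, then $D(\sigma,J)$ is acyclic.
\end{lem}
\begin{proof}
For $J=\emptyset$ this is a result of Felsner and Weil~\cite[Lemma 10]{FW}. If $J$ is an initial segment, we apply the rotation of~\cite{BFS}: move $J$ to the end of the order and put $\sigma'(B)=(-1)^{|B\cap J|}\sigma(B)$. A monotone sequence stays monotone when an initial part of it is negated and moved to the end. So $\sigma'$ is a signotope for the new order, and $D(\sigma,J)=D(\sigma',\emptyset)$. Finally, replacing $J$ by its complement either preserves all arcs or reverses all arcs.
\end{proof}

\section{Two mutations at every element}\label{sec:lower}

Throughout this section $\M$ is a Mandel OM of rank $r$ with witness $g$. The first statement is implicit in~\cite{Man,KM} and explicit in~\cite[Section 3]{Wil}. We include the proof because we will use its local step a second time, in the opposite direction.

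\begin{prop}\label{prop:side}
Let $e\in E$ and $\varepsilon\in\{+,-\}$. If some point has sign $\varepsilon$ at $e$, then there is a bounded simplicial tope $T$ incident with $e$ such that $T_e=\varepsilon$.
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Let $r\geq2$ and let $X$ be any point with $X_e\neq0$. Restrict $\M$ to $X^0+e$ and contract $e$. The result $\M'$ is isomorphic to the restriction of $\M$ to $X^0$, so it is simple of rank $r-1$. The element $g$ is in general position in $\M'$. The points of $\M'$ are restrictions of points of $\M$ that vanish on $e$, and its lines are subsequences of lines of $\M$. Hence $g$ is a witness for $\M'$, and by induction $\M'$ has a bounded simplicial tope.

By Lemma~\ref{lem:simplex} we obtain a basis $b_1,\dots,b_{r-1}$ of $X^0$ and points $Y_1,\dots,Y_{r-1}$ of $\M$ that are pairwise conformal on $X^0$, where $Y_i$ vanishes on $e$ and on all $b_j$ with $j\neq i$. In particular $X$ and $Y_i$ lie on a common line. Let $Z_i^+$ and $Z_i^-$ be the two neighbors of $X$ on the cycle containing this line, where $Z_i^+$ is the one in the direction of $Y_i$. On $X^0$ we have $Z_i^+=Y_i$ and $Z_i^-=-Y_i$, and outside $X^0$ both agree with $X$ or vanish. Thus $X,Z_1^+,\dots,Z_{r-1}^+$ are pairwise conformal, and so are $X,Z_1^-,\dots,Z_{r-1}^-$. Applying Lemma~\ref{lem:simplex} to the basis $\{b_1,\dots,b_{r-1},f\}$ gives:
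\begin{itemize}
\item[$(*)$] If $X_f\neq0$ and all $Z_i^+$ vanish on $f$, then $X\circ Z_1^+\circ\dots\circ Z_{r-1}^+$ is a simplicial tope incident with $f$. The same holds for the $Z_i^-$.
\end{itemize}
Now choose $X$ with $X_e=\varepsilon$ such that $X$ has no successor under $\to_e$. Then $Z_i^+=Y_i$ for all $i$, and $(*)$ with $f=e$ gives the desired tope.
\end{proof}

\begin{thm}\label{thm:lower}
If $\M$ is a Mandel OM of rank $r\geq2$, then $\mu(\M,f)\geq2$ for every element $f$.
\end{thm}
\begin{proof}
If there are points on both sides of $f$, then Proposition~\ref{prop:side} gives two distinct bounded simplicial topes incident with $f$. They are not antipodal, since both are bounded. So after reorienting we can assume that no point is negative at $f$. Then every cocircuit that is positive at $f$ is a point. Let $T$ be a simplicial tope incident with $f$ such that $T_f=+$. We distinguish two cases.

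\case{1}{$f$ is a coloop.}
Reversing the coordinate $f$ of $T$ gives a simplicial tope incident with $f$. It differs from $-T$ because $r\geq2$.

\case{2}{$f$ is not a coloop.}
Since $\M$ is simple, $f$ lies in a circuit with two further elements $h,h'$. There are cocircuits whose supports meet this circuit exactly in $\{f,h\}$ and in $\{f,h'\}$, respectively. So at least two cocircuits are positive at $f$, while by Lemma~\ref{lem:simplex} only one of them is below $T$. Hence for some element $e$ the set $\mathcal X$ of points $X$ with $X_f=+$ and $X_e=-T_e$ is nonempty.

Choose $X\in\mathcal X$ without a predecessor in $\mathcal X$ under $\to_e$, and define $Y_i$ and $Z_i^-$ as in the previous proof. Suppose that $Z_i^-$ does not vanish on $f$. Being conformal to $X$, it is positive at $f$, and thus it is a point. Then $X$ lies between $Z_i^-$ and $Y_i$ on their line. So $Z_i^-\in\mathcal X$ and $Z_i^-\to_eX$, a contradiction.

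By $(*)$ there is a simplicial tope $T'\geq X$ incident with $f$. We have $T'_f=T_f$ and $T'_e=-T_e$, so $T'\neq\pm T$.
\end{proof}

As every mutation is incident with $r$ elements, we conclude:

\begin{cor}\label{cor:total}
A Mandel OM of rank $r\geq2$ on $n$ elements has at least $2n/r$ mutations.
\end{cor}

\section{Mandel OMs from signotopes}\label{sec:twist}

Let $r\geq2$ and let $E=S\cup F$ be ordered such that all of $S$ precedes all of $F$, where $|F|\geq r$. Let $H$ be a final segment of $F$. The \emph{level} of a set $B\subseteq E$ is $\ell(B)=|B\cap S|$. We define the \emph{twist}
\[
\tau(B)=(-1)^{\varphi(\ell(B))\,|B\cap H|},\qquad\text{where }\varphi(k)=\max\{k-3,0\}.
\]
It is trivial on sets of level at most $3$. Note that $\varphi(k)+\varphi(k+1)$ is odd exactly if $k\geq3$, and $\varphi(k)+\varphi(k+2)$ is odd exactly if $k=2$.

\begin{prop}\label{prop:twist}
Let $\sigma$ be an $r$-signotope on $E$ such that:
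\begin{itemize}
\item[(S1)] if $\ell(B)\geq2$, then $\sigma(B)=s(B\cap S)$ depends only on $B\cap S$;
\item[(S2)] if $\ell(B)=1$, then $\sigma(B)$ depends only on $B\cap F$.
\end{itemize}
Then $\chi=\sigma\tau$ is the chirotope of a uniform Mandel OM.
\end{prop}
\begin{proof}
Add a new smallest element $g$ and put $\sigma(B)=+$ whenever $g\in B$. Let $g$ count towards the level, and extend $\tau$ and $\chi=\sigma\tau$ accordingly. The extended $\sigma$ is a signotope, and it satisfies (S1) with $S+g$ in place of $S$. Write $t_x=1$ if $x\in H$ and $t_x=0$ otherwise.

We first check~\eqref{eq:GP} on $E+g$. Let $i$ be the number of elements among $w,x,y,z$ that lie in $S+g$. Suppose that $i\in\{0,3,4\}$, or that $i=1$ and $\ell(I)\leq2$, or that $i=2$ and $\ell(I)=0$. Then $\tau$ contributes the same factor to $P_1,P_2,P_3$, and we are done because $\sigma$ is a chirotope. If $i=2$ and $\ell(I)\geq1$, then (S1) gives $P_2=P_3$. If $i=1$ and $\ell(I)\geq3$, then (S1) gives
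\[
(P_1,P_2,P_3)=\pm\bigl((-1)^{t_x},(-1)^{t_y},(-1)^{t_z}\bigr),
\]
which is monotone because $H$ is a final segment. So $\chi$ is a chirotope.

It remains to show that $g$ is a witness. Following Observation~\ref{obs:euclid}, suppose that $K$ is a directed cycle of $D_e(\chi)$ on which $\side$ has the constant value $\eta$. By~\eqref{eq:delta},
\begin{equation}\label{eq:rho}
\delta(I;x,x')=(-1)^{|I_{<e}|}\sigma(Ixx')\,\rho,\qquad\text{where }\rho=\tau(Ixx')\tau(Ixg)\tau(Ix'g)\tau(Ieg).
\end{equation}
Replacing $\rho$ by $+$ yields the digraph $D_e(\sigma)$, which is acyclic by Lemma~\ref{lem:FW} applied to $V=E-e$ and $J=E_{<e}$. An arc between $Ix$ and $Ix'$, where $x<x'$, is an \emph{$S$-arc} if $x\in S$ and an \emph{$F$-arc} otherwise. We claim that $K$ has no $S$-arc, and distinguish two cases.

\case{1}{$e\in S$.}
An $S$-arc has $\tau(Ixx')=\tau(Ix'g)$ and $\tau(Ixg)=\tau(Ieg)$, so $\rho=+$. If an arc of $K$ joins the levels $1$ and $0$, then by (S2) and~\eqref{eq:side},
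\[
\delta(I;x,x')=\sigma(Ixx')=\sigma(Iex')=\side(Ix')=\eta.
\]
All such arcs would change the level in the same direction, so $K$ has none. If $K$ lies in level $0$, the claim holds. Otherwise all vertices of $K$ have positive level. In every vertex $v$ of $K$, replace $v\cap F$ by the first $|v\cap F|$ elements of $F$. This collapses the $F$-arcs. By (S1) it maps the $S$-arcs to arcs of $D_e(\sigma)$, preserving their direction. Since $D_e(\sigma)$ is acyclic, $K$ has no $S$-arc.

\case{2}{$e\in F$.}
Consider an $S$-arc of $K$ such that $v=Ix$ has level at least $2$. Exchanging $x$ for $g$ does not affect $\tau$, so (S1) gives
\[
\chi(Ixx')\chi(Ix'g)=s(Ixx'\cap S)\qquad\text{and}\qquad\chi(Ixe)\chi(Ieg)=s(v\cap S).
\]
Substituting this into~\eqref{eq:delta} and using $x<e$ in~\eqref{eq:side}, we obtain
\begin{equation}\label{eq:Sarc}
\delta(I;x,x')=-\eta\,s(v\cap S)\,s(Ixx'\cap S).
\end{equation}
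For $x'\in F$ this is $-\eta$. Hence, for each $k\geq2$, all arcs of $K$ between the levels $k$ and $k-1$ would change the level in the same direction, and there are none. If all vertices of $K$ have level at most $1$, then $\rho=+$ on $K$, contradicting the acyclicity of $D_e(\sigma)$. So $K$ lies in a single level $k\geq2$, and each of its $S$-arcs has $x,x'\in S$.

For such an arc~\eqref{eq:Sarc} also holds with $v=Ix'$, by the same computation. Thus $s(v\cap S)$ is constant along $K$. The restriction of $s$ to the $(k+1)$-subsets of $S$ is a signotope, as one sees by adding $r-k-1$ fixed elements of $F$. By~\eqref{eq:Sarc}, the sets $v\cap S$ trace a closed walk in the digraph $D(s,\emptyset)$ of this signotope or in its reverse, with one step for each $S$-arc. By Lemma~\ref{lem:FW} there is no $S$-arc. This proves the claim.

\medskip
So $v\cap S$ is the same set for all vertices $v$ of $K$, say of size $k$. For an $F$-arc the definition of $\tau$ gives $\rho=+$ if $k\leq1$, and otherwise
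\[
\begin{array}{c|cc}
\rho & e\in S & e\in F\\ \hline
k=2 & (-1)^{|I\cap H|} & +\\
k\geq3 & (-1)^{t_x+t_{x'}} & (-1)^{|I\cap H|+t_x+t_{x'}+\varphi(k+1)t_e}
\end{array}
\]
If $k\leq1$, then $K$ is a cycle of $D_e(\sigma)$, which is impossible. If $k\geq2$, then $\sigma(Ixx')$ is constant along $K$. In the following, $\pm$ is a sign that is constant along $K$.

For $k=2$, equation~\eqref{eq:rho} reads $\delta=\pm(-1)^{|I\cap J|}$, where $J=H$ if $e\in S$ and $J=F_{<e}$ if $e\in F$. For $k\geq3$ it reads $\delta=\pm(-1)^{|I\cap J|+t_x+t_{x'}}$, where $J=\emptyset$ if $e\in S$ and $J=(F_{<e}\mathbin{\triangle}H)-e$ if $e\in F$. In the case $k\geq3$ we reorder $F$ by moving $H$ to the front. This reverses the order of $x$ and $x'$ exactly if $t_x+t_{x'}$ is odd, and it turns $J$ into an initial or final segment of $F-e$. So for every $k\geq2$ the sets $v\cap F$ form a directed cycle in $D(\sigma_0,J)$, where $\sigma_0$ is a constant signotope on $F-e$ and $J$ is an initial or final segment. This contradicts Lemma~\ref{lem:FW}.
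\end{proof}

\section{An element with exactly two mutations}\label{sec:example}

The example will be assembled from three copies of one small sign function. Two of them are combined on the set $S$, and the third is placed on $F$.

\subsection{A sign function on three letters}

Let $s$ assign a sign to every subset of size at least $2$ of an ordered set. We call $s$ a \emph{flag} if for every $Z=\{z_1<\dots<z_j\}$ with $j\geq3$ the \emph{sequence of $Z$},
\[
s(Z-z_1),\ \dots,\ s(Z-z_j),\ s(Z),
\]
is monotone. For a $3$-set $U$ and elements $u\in U$ and $y\notin U$ put
\[
\kappa(U;u,y)=\sgn(y-u)\,s(U-u)\,s(U)\,s(U-u+y)\,s(U+y).
\]
One may think of $\kappa(U;u,y)$ as the direction of the edge from $U$ to $U-u+y$ in an oriented matroid program of rank $4$. We only use the formula.

A \emph{word} is a multiset of the letters $\w a,\w b,\w c$, always written in alphabetical order. Define a sign $\Gamma(W)$ for all words $W$ of length at least $2$ as follows. The negative words of length at most $4$ are
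\[
\w{bb},\ \w{bc};\qquad \w{bcc},\ \w{ccc};\qquad \w{aabc},\ \w{aacc},\ \w{abbc},\ \w{bbbb},\ \w{bbbc}.
\]
A longer word has the sign of its first four letters. If the elements of a set are labeled by letters, then every subset spells a word, and we apply $\Gamma$ to subsets in this way.

\begin{lem}\label{lem:gamma}
On a labeled set that is ordered alphabetically, $\Gamma$ is a flag. Moreover, if every letter occurs at least twice, then for every $3$-set $U$ there are $u,y$ with different labels such that $\kappa(U;u,y)=+$.
\end{lem}
\begin{proof}
Up to repeated entries, the sequence of $Z$ is $\Gamma(Z-\w a),\Gamma(Z-\w b),\Gamma(Z-\w c),\Gamma(Z)$, where letters not occurring in $Z$ are skipped. If $|Z|\geq6$, it is the sequence of the first five letters of $Z$, again up to repetitions. If $|Z|=5$, its last two entries agree. So it suffices to consider words of length $3$ or $4$ with at least two different letters, and words of length $5$ with all three. Their sequences are listed in Table~\ref{tab:flag}, and all are monotone.

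Table~\ref{tab:moves} gives a choice of $u$ and $y$ for each word $U$ of length $3$. In each row, the product of the four signs is $+$ if $u$ precedes $y$ in the alphabet, and $-$ otherwise. The letter $y$ occurs at most once in $U$, so a suitable element $y\notin U$ exists.
\end{proof}

\begin{table}[ht]
\centering
$\begin{array}{ll|ll|ll|ll|ll}
\w{aab}&{+}{+}{+}&\w{bbc}&{-}{-}{+}&\w{aabc}&{+}{+}{+}{-}&\w{accc}&{-}{+}{+}&\w{aabbc}&{-}{-}{+}{+}\\
\w{aac}&{+}{+}{+}&\w{bcc}&{+}{-}{-}&\w{aacc}&{+}{+}{-}&\w{bbbc}&{+}{+}{-}&\w{aabcc}&{+}{-}{-}{-}\\
\w{abb}&{-}{+}{+}&\w{aaab}&{+}{+}{+}&\w{abbb}&{+}{+}{+}&\w{bbcc}&{-}{+}{+}&\w{abbbc}&{-}{-}{+}{+}\\
\w{abc}&{-}{+}{+}{+}&\w{aaac}&{+}{+}{+}&\w{abbc}&{+}{+}{+}{-}&\w{bccc}&{-}{-}{+}&\w{abbcc}&{+}{+}{-}{-}\\
\w{acc}&{+}{+}{+}&\w{aabb}&{+}{+}{+}&\w{abcc}&{-}{+}{+}{+}&\w{aaabc}&{-}{+}{+}{+}&\w{abccc}&{+}{+}{+}{+}
\end{array}$
\caption{The sequences of $\Gamma$.}
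\label{tab:flag}
\end{table}

\begin{table}[ht]
\centering
$\begin{array}{ccc|cccc}
U&u&y&\Gamma(U-u)&\Gamma(U)&\Gamma(U-u+y)&\Gamma(U+y)\\ \hline
\w{aab}&\w a&\w b&+&+&+&+\\
\w{abb}&\w a&\w c&-&+&+&-\\
\w{bbc}&\w b&\w c&-&+&-&+\\
\w{bcc}&\w b&\w a&+&-&+&+\\
\w{acc}&\w c&\w a&+&+&+&-\\
\w{aac}&\w c&\w b&+&+&+&-\\ \hline
\w{aaa}&\w a&\w b&+&+&+&+\\
\w{bbb}&\w b&\w c&-&+&+&-\\
\w{ccc}&\w c&\w a&+&-&+&+\\
\w{abc}&\w c&\w a&+&+&+&-
\end{array}$
\caption{Exchanges with $\kappa=+$. The first six form a directed hexagon.}
\label{tab:moves}
\end{table}

\subsection{A flag without sources and sinks}

Let $S=P\cup Q$, where $P$ precedes $Q$. Both parts have six elements, labeled in increasing order by $\w{c},\w{c},\w{b},\w{b},\w{a},\w{a}$ in $P$ and by $\w{a},\w{a},\w{b},\w{b},\w{c},\w{c}$ in $Q$. For $Z\subseteq S$ with $|Z|\geq2$ put
\[
s(Z)=\begin{cases}
(-1)^{|Z\cap P|}\,\Gamma(Z\cap P)&\text{if }|Z\cap P|\geq2,\\
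(-1)^{|Z\cap P|}\,\Gamma(Z\cap Q)&\text{if }|Z\cap P|\leq1\text{ and }|Z\cap Q|\geq2,\\
-\Gamma(qq)&\text{if }Z=\{p,q\}\text{ with }p\in P,\ q\in Q.
\end{cases}
\]
Here $qq$ is the word consisting of the label of $q$ taken twice.

\begin{lem}\label{lem:S}
The function $s$ is a flag, and for every $3$-set $U\subseteq S$ the sign $\kappa(U;u,y)$ takes both values.
\end{lem}
\begin{proof}
For $Z\subseteq Q$ the sequence of $Z$ is monotone by Lemma~\ref{lem:gamma}. Next, if $(\gamma_1,\dots,\gamma_j,\gamma)$ is monotone, then it is constant or $\gamma_1=-\gamma$. Therefore the sequences
\[
(\gamma_j,\dots,\gamma_1,-\gamma)\qquad\text{and}\qquad(\gamma,-\gamma_1,\dots,-\gamma_j,-\gamma)
\]
are monotone as well. Up to a global sign and repetitions of the last entry, the first one is the sequence of $Z$ if $|Z\cap P|\geq3$. The second one is the sequence of $Z$ if $|Z\cap P|=1$ and $|Z\cap Q|\geq3$. If $|Z\cap P|=2$, then the first two entries agree and all others equal $s(Z)$.

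The remaining case is $Z=\{p,q,q'\}$ with $p\in P$ and $q<q'$ in $Q$. The sign of a word of length $2$ depends only on its first letter, so $\Gamma(qq')=\Gamma(qq)$. The sequence of $Z$ is thus $\Gamma(qq),-\Gamma(q'q'),-\Gamma(qq),-\Gamma(qq)$, which is monotone. Hence $s$ is a flag.

For the second assertion, let $p,p'$ denote elements of $P$ and $q,q'$ elements of $Q$.
\begin{itemize}
\item Let $U\subseteq Q$. Lemma~\ref{lem:gamma} gives $\kappa=+$. Any $y\in P$ gives $s(U-u+y)=-s(U-u)$ and $s(U+y)=-s(U)$, so $\kappa=-$.
\item Let $U=\{p,q,q'\}$ with $q<q'$. For $u=p$ and $y\in Q$ we have $s(U-u)s(U)=-$ and $s(U-u+y)s(U+y)=-$, so $\kappa=+$. For $u=q'$ and $y\in P$ we have $s(U-u+y)=s(U+y)$, so $\kappa=-\Gamma(qq)\Gamma(qq')=-$.
\item Let $U=\{p,p',q\}$. For $u=p$ and $y$ the other element of $Q$ with the label of $q$, we have $s(U)=s(U+y)$ and $s(U-u)=s(U-u+y)=-\Gamma(qq)$, so $\kappa=+$. For $u=q$ and $y\in P$ we have $s(U-u)=s(U)$ and $s(U-u+y)=s(U+y)$, so $\kappa=-$.
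\item Let $U\subseteq P$. Since $P$ is in reverse alphabetical order and the factors $(-1)^{|Z|}$ cancel, Lemma~\ref{lem:gamma} gives $\kappa=-$. Any $y\in Q$ gives $s(U-u+y)=s(U-u)$ and $s(U+y)=s(U)$, so $\kappa=+$.\qedhere
\end{itemize}
\end{proof}

\subsection{The example}

Let $r\geq4$ and $n\geq3r+13$. The ground set $E$ has $n$ elements and is ordered as
\[
S\ <\ f\ <\ R_{\w c}\ <\ R_{\w b}\ <\ R_{\w a}.
\]
Here $S$ is the set of twelve elements from above and $f$ is a single element. Each of $R_{\w a},R_{\w b},R_{\w c}$ has at least $r$ elements, labeled by the letter in the index. Put $R=R_{\w a}\cup R_{\w b}\cup R_{\w c}$, $F=R+f$, and $H=R_{\w a}$. Note that the order on $R$ is reverse alphabetical.

For $W\subseteq R$ with $|W|\geq r-2$, let $\Gamma_r(W)$ be the sign under $\Gamma$ of the word obtained from $W$ by deleting its alphabetically last $r-4$ letters. For $B\in\binom Er$ define
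\[
\sigma(B)=\begin{cases}
s(B\cap S)&\text{if }\ell(B)\geq2,\\
\Gamma_r(B\cap R)&\text{if }\ell(B)\leq1.
\end{cases}
\]

\begin{lem}\label{lem:sigma}
The map $\sigma$ is a signotope satisfying (S1) and (S2).
\end{lem}
\begin{proof}
Both conditions hold by definition. Let $|Z|=r+1$ and consider the signs $\sigma(Z-z)$ in increasing order of $z$. If $\ell(Z)\geq3$, they form the sequence of $Z\cap S$ under $s$, with the last entry repeated or omitted. If $\ell(Z)=2$, then the first two agree and all others equal $s(Z\cap S)$. If $\ell(Z)\leq1$, let $Z_0$ be the word obtained from $Z\cap R$ by deleting its last $r-4$ letters. Read backwards, the signs form the sequence of $Z_0$ under $\Gamma$, with some entries repeated and the last one possibly omitted. In all cases they are monotone, by Lemmas~\ref{lem:gamma} and~\ref{lem:S}.
\end{proof}

By Proposition~\ref{prop:twist}, $\chi=\sigma\tau$ defines a uniform Mandel OM $\M_{r,n}$. We can now prove the main theorem.

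\begin{thm}\label{thm:upper}
For all $r\geq4$ and $n\geq3r+13$ we have $\mu(\M_{r,n},f)=2$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:lower} and Observation~\ref{obs:test}, it suffices to show that there are at most two $r$-sets $B\ni f$ such that any two rows of $m=m_B$ are equal or opposite. Let $B$ be such a set, and put $U=B\cap S$ and $W=B\cap R$. As $|W|\leq r-1$, each of $R_{\w a},R_{\w b},R_{\w c}$ has an element outside $B$. We distinguish cases according to the level of $B$.

\case{1}{$|U|\geq4$.}
Take the rows $f$ and $u\in U$, and columns in $R_{\w c}$ and $R_{\w a}$. The two entries of row $f$ have product $(-1)^{\varphi(|U|)}$, and those of row $u$ have product $(-1)^{\varphi(|U|-1)}$. So the product of all four is $-$, a contradiction.

\case{2}{$|U|=3$.}
Let $h=|W\cap H|$. For $u\in U$, $y\in S\setminus U$ and $z\in R\setminus W$ we have
\begin{align*}
m(u,y)&=\sgn(y-u)\,s(U-u+y),& m(u,z)&=s(U-u),\\
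m(f,y)&=-(-1)^h s(U+y),& m(f,z)&=s(U).
\end{align*}
The product of these entries is $-(-1)^h\kappa(U;u,y)$. By Lemma~\ref{lem:S} it is $-$ for some $u$ and $y$, a contradiction.

\medskip
In the remaining cases all entries of $m$ come from sets of level at most $3$, so the twist plays no role.

\case{3}{$|U|=2$.}
Let $w\in W$. The rows $f$ and $w$ both have the entry $-s(U+y)$ in a column $y\in S\setminus U$, so they are equal. For $z\in R\setminus W$ we have $m(f,z)=s(U)$ and $m(w,z)=\sgn(z-w)s(U)$. Hence $W$ is an initial segment of $R$, and it spells $\w c^{r-3}$. Now for $u\in U$ the entry $m(u,z)=\Gamma_r(W+z)$ equals $\Gamma(\w{ac})=+$ if $z\in R_{\w a}$, and $\Gamma(\w{bc})=-$ if $z\in R_{\w b}$. Since row $f$ is constant on these columns, we have a contradiction.

\case{4}{$U=\emptyset$.}
Here $|W|=r-1$. For $w\in W$ and $z\in R\setminus W$, take the rows $f,w$, the column $z$, and any column in $S$. The product of the four entries is
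\begin{equation}\label{eq:top}
\sgn(z-w)\,\Gamma_r(W-w)\,\Gamma_r(W)\,\Gamma_r(W-w+z)\,\Gamma_r(W+z).
\end{equation}
Let $W_j$ be the word formed by the first $j$ letters of $W$. Suppose first that $W$ spells $W_3\w c^{r-4}$. Choose the labels of $w$ and $z$ as those of $u$ and $y$ in the row of $W_3$ in Table~\ref{tab:moves}. Then the four values of $\Gamma_r$ in~\eqref{eq:top} are the signs in that row. Since $R$ is in reverse alphabetical order, \eqref{eq:top} equals $-$.

Otherwise $r\geq5$, and $W_4$ is one of $\w{aaaa},\w{aaab},\w{aabb},\w{abbb},\w{bbbb}$. Each of these words satisfies $\Gamma(W_4)=\Gamma(W_2)$. Let $w$ carry the fourth letter of $W$ and let $z\in R_{\w c}$. Then~\eqref{eq:top} equals $-\Gamma(W_2)\Gamma(W_3)\Gamma(W_3)\Gamma(W_4)=-$. Both possibilities give a contradiction.

\case{5}{$U=\{u\}$.}
Here $|W|=r-2$. For $w\in W$, the rows $f$ and $w$ both have the entry $-s(\{u,y\})$ in a column $y\in S-u$, so they are equal. Comparing them in the other columns gives
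\begin{equation}\label{eq:last}
\sgn(z-w)=\Gamma_r(W+z)\,\Gamma_r(W-w+z)\qquad\text{for all }w\in W,\ z\in R\setminus W.
\end{equation}
The two factors on the right are the signs of the first three letters of $W+z$ and of the first two letters of $W-w+z$.

Suppose that $W$ contains the letter $\w a$, and take $z\in R_{\w c}$. If $W$ has a second element outside $R_{\w c}$, let $w$ be that element. Then both words start with $\w a$, and all such words of length $2$ or $3$ are positive. Otherwise let $w$ be the element labeled $\w a$; the words are then $\w{acc}$ and $\w{cc}$, which are positive too. As $z<w$, this contradicts~\eqref{eq:last}.

Suppose next that $W$ contains both $\w b$ and $\w c$, and take $w\in R_{\w c}$ and $z\in R_{\w b}$. The first word is $\w{bbb}$ or $\w{bbc}$, which are positive, and the second is $\w{bb}$, which is negative. As $z>w$, this again contradicts~\eqref{eq:last}.

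So $W\subseteq R_{\w b}$ or $W\subseteq R_{\w c}$. For $z$ with the same label as the elements of $W$, the right side of~\eqref{eq:last} is $\Gamma(\w{bbb})\Gamma(\w{bb})=-$ or $\Gamma(\w{ccc})\Gamma(\w{cc})=-$. Hence $W$ consists of the $r-2$ largest elements of $R_{\w b}$ or of $R_{\w c}$.

Finally, $W$ determines $u$. Indeed, the rows $u$ and $f$ both have the entry $\Gamma_r(W+z)$ in a column $z\in R\setminus W$, so they are equal. This means that
\[
\sgn(y-u)\,\Gamma_r(W)=-s(\{u,y\})\qquad\text{for all }y\in S-u.
\]
Exchanging $u$ and $y$ negates only the left side, so at most one $u$ has this property. Altogether there are at most two sets $B$.
\end{proof}

Together with Theorem~\ref{thm:lower} and the classical cases from Section~\ref{sec:intro}, this answers Question~\ref{q:main}.

\begin{cor}
We have $\mu(3)=3$, and $\mu(r)=2$ for $r=2$ and for all $r\geq4$. For $r\geq4$ the minimum is attained by uniform OMs on every number $n\geq3r+13$ of elements.
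\end{cor}

\section{Conclusions and future work}

We have determined how many simplicial topes the Mandel property forces at a single element. Our examples are economical at one element only, so they do not decide whether the global count in Corollary~\ref{cor:total} is sharp. For realizable OMs of rank at least $2$, Shannon's bound gives at least $n$ mutations.

\begin{quest}
For fixed $r\geq4$, are there Mandel OMs of rank $r$ on $n$ elements with only $(2/r+o(1))\,n$ mutations?
\end{quest}

By Wilhelmi's bound, the OMs $\M_{r,n}$ are not Euclidean. Our method does not apply to the Euclidean class, since it relies on directed cycles in programs formed by two elements of the ground set.

\begin{quest}
Is there, for every $r\geq 4$, a Euclidean OM of rank $r$ with an element that is incident with exactly three mutations?
\end{quest}

\end{document}
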